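\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\EE{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\ssq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{$k$-sums in multiplicative subgroups of logarithmic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Given a prime $p\equiv 1 \pmod n$, we count the residues modulo $p$ which are sums of $k$ distinct $n$th roots of unity, where $k/n$ is bounded away from $0$ and $1$. There are at most $\min\{p,N\}$ of them, $N$ being the number of such sums in the complex plane. We prove that this bound is asymptotically attained for almost all $p$, in the sense of logarithmic density, and that for almost all $p\le N^{1/2-o(1)}$ every residue occurs. This settles a conjecture of Ben-Sasson, Carmon, Hab\"ock, Kopparty and Saraf, and determines the best constant in it. The proof compares the sums of random subsets of nearby cardinalities.
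\end{abstract}

\section{Introduction}

Multiplicative subgroups of a prime field $\FF_p$ are expected to behave under addition much as random sets do. One test of this principle concerns the set
\[ k\wedge A\, :=\, \Big\{\sum_{a\in T}a:\, T\ssq A,\ |T|=k\Big\} \]
of \emph{$k$-sums} of a set $A$. A random subset of $\FF_p$ with $n$ elements has every residue as an $\lfloor n/2\rfloor$-sum once $n$ is a large enough multiple of $\log p$, and a set with fewer than $\log_2 p$ elements never does. (Logarithms are natural unless a base is indicated.) How small can a subgroup of $\FF_p^*$ with this property be?

The theorem of Dias da Silva and Hamidoune~\cite{DdSH}, which applies to arbitrary sets, shows that about $2\sqrt p$ elements are enough. Sums of distinct elements of a subgroup were first counted by Odlyzko and Stanley~\cite{OS}, and Li~\cite{Li} treated subgroups of order $p^{\delta}$ by means of the exponential sum estimate of Bourgain, Glibichuk and Konyagin~\cite{BGK}. No comparable estimate is available at the logarithmic scale. There, Konyagin~\cite{Kon} showed that every residue is a sum of at most $(\log p)^{2+o(1)}$ elements of the subgroup, but these elements are allowed to repeat.

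The question has recently arisen in the study of proximity gaps for Reed--Solomon codes, where Ben-Sasson, Carmon, Hab\"ock, Kopparty and Saraf~\cite{BCHKS} proposed the following.

\begin{conjecture} For infinitely many primes $p$ there is a subgroup $G$ of $\FF_p^*$ of order $n\le 10\log p$ such that $|\lfloor n/2\rfloor\wedge G|\ge p/10$.\end{conjecture}

They observed that this would follow from the existence of infinitely many Mersenne primes. We shall prove it unconditionally, by finding the asymptotic number of $k$-sums for every large $n$ and almost every $p$.

Some notation is needed. Let $\cP_n$ be the set of primes $p\equiv 1\pmod n$. For $p\in\cP_n$ let $G_p$ be the subgroup of $\FF_p^*$ of order $n$, and let $\mu_n$ be the group of complex $n$th roots of unity. Every additive relation in $\mu_n$ also holds in $G_p$, so that $|k\wedge G_p|\le |k\wedge\mu_n|$. We measure a set $\cE$ of primes by its \emph{weight}
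\[ w(\cE)\, :=\, \sum_{p\in\cE}\frac{\log p}{p}\, . \]
By the Siegel--Walfisz theorem~\cite[Chapter 22]{Dav}, the sum of $\log p$ over the primes $p\le Y$ in $\cP_n$ is $(1+o(1))Y/\varphi(n)$ as $n\to\infty$, uniformly for $Y\ge e^{\sqrt n}$. Partial summation then gives
\begin{equation}\label{SW} w\big(\cP_n\cap (Y,Y']\big)\, =\, (1+o(1))\,\frac{\log (Y'/Y)}{\varphi(n)}\qquad\text{for } Y\ge e^{\sqrt n},\ Y'\ge 2Y\, .\end{equation}

\begin{theorem}\label{main} Let $0<\alpha<1/2$, let $n$ be sufficiently large in terms of $\alpha$, and let $\alpha n\le k\le (1-\alpha)n$. Set $N=|k\wedge\mu_n|$ and $\eta=(\log n)^{-1/5}$. There is a set $\cE\ssq\cP_n$ with $w(\cE)\le\eta$ such that, for every $p\in\cP_n\setminus\cE$,
\begin{itemize}
\item[(i)] $(1-\eta)\min\{p,N\}\le |k\wedge G_p|\le\min\{p,N\}$, and
\item[(ii)] $k\wedge G_p=\FF_p$ if $p\le N^{1/2-\eta}$.
\end{itemize}
\end{theorem}

We shall see in~\eqref{Nlower} that $\log N$ is at least a constant multiple of $\varphi(n)$. By~\eqref{SW}, for fixed $0<a<b$, the set $\cE$ therefore carries a vanishing proportion of the weight of $\cP_n\cap(N^a,N^b]$. Evaluating $N$ in two cases, we obtain the conjecture in a stronger form.

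\begin{corollary}\label{cor} Let $\varepsilon>0$, let $n$ be a sufficiently large prime or power of two, and let $k=\lfloor n/2\rfloor$. Set $\beta=\log 2$ in the former case and $\beta=\frac12\log 3$ in the latter.
\begin{itemize}
\item[(i)] There is $p\in\cP_n$ with $n\le (1+\varepsilon)\beta^{-1}\log p$ and $|k\wedge G_p|\ge (1-\varepsilon)p$.
\item[(ii)] There is $p\in\cP_n$ with $n\le (2+\varepsilon)\beta^{-1}\log p$ and $k\wedge G_p=\FF_p$.
\end{itemize}
\end{corollary}

\begin{remark} Thus $10\log p$ may be replaced in the conjecture by $(1+\varepsilon)\log_2p$. This is best possible, as a set of $n$ elements has only $2^n$ subsets. Moreover, the whole field is covered by a subgroup of prime order $n\le 2.89\log p$ for infinitely many $p$, and likewise by a subgroup whose order $n\le 3.65\log p$ is a power of two.\end{remark}

\begin{remark} The closest unconditional results known to us are those of Krachun, Kazanin and Hab\"ock~\cite{KKH} and of Kambir\'e~\cite{Kam}, who find primes for which $|k\wedge G_p|$ is exponentially large in $n$. In~\cite{Kam} a count of prime divisors of resultants yields a prime $p\in[4^n,8^n]$ modulo which distinct complex $k$-sums remain distinct; these sums then occupy at most $\sqrt p$ residues. The same count handles the primes $p>nN$ in Theorem~\ref{main}. The new part of the theorem concerns the range $p<N$, in which collisions are unavoidable.\end{remark}

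The proof of Theorem~\ref{main} has an arithmetic part and a combinatorial part. In the arithmetic part we bound the number of collisions on average over $p$. Applied directly, this bound falls short of (i) by an unbounded factor, but it also shows that $G_p$ has a weak expansion property. We call a subset $G$ of an abelian group $\Gamma$ of order $q$ \emph{$\gamma$-expanding}, where $\gamma>0$, if
\[ \frac{1}{|G|^2}\sum_{a,b\in G}|(A+a)\setminus (A+b)|\, \ge\, \gamma\,|A|\Big(1-\frac{|A|}{q}\Big)\qquad\text{for all }A\ssq\Gamma\, . \]
The combinatorial part uses this property to recover the lost factor, without ever repeating a summand.

\begin{proposition}\label{prop} Let $G$ be a $\gamma$-expanding subset of an abelian group of order $q$. Let $v,\ell,m$ be integers with $v\le |G|$ and $2\le m\le\min\{\ell,v-\ell\}$. If $W$ and $W'$ are uniformly random subsets of $G$ of cardinalities $v$ and $v-2m$, then
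\[ \EE\Big(1-\frac{|\ell\wedge W|}{q}\Big)\, \le\, \frac{16}{\gamma m}\ \EE\log\frac{q}{|(\ell-m)\wedge W'|}\, . \]
\end{proposition}

In our application $\gamma m$ is of order $\sqrt{\log n}$, while the expectation on the right is $O(\log\log n)$.

The paper is organized as follows. Section~\ref{sec:coll} contains the lemmas on collisions and expansion, and Section~\ref{sec:prop} the proof of Proposition~\ref{prop}. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{sec:main}. In Section~\ref{sec:dyadic} we obtain, for a shorter range of primes, a version of Theorem~\ref{main} in which primes are counted without weights. Section~\ref{sec:conc} records the consequence for Reed--Solomon codes and two open problems.

\section{Collisions modulo $p$}\label{sec:coll}

We write $e(\theta)=e^{2\pi i\theta}$ and $\zeta=e(1/n)$, and we let $\|\theta\|$ denote the distance from $\theta$ to the nearest integer. For each $p\in\cP_n$ we fix a ring homomorphism $\rho_p:\ZZ[\zeta]\to\FF_p$ which sends $\zeta$ to a generator of $G_p$. It maps $\mu_n$ bijectively onto $G_p$, so $\rho_p(\ell\wedge W)=\ell\wedge\rho_p(W)$ for all $W\ssq\mu_n$.

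A random element $X$ of $\ZZ[\zeta]$ will be called \emph{tame} if its distribution is invariant under the Galois group of $\QQ(\zeta)/\QQ$ and $\EE|X|^2\le n^3$. We set
\[ R_X(p)\, :=\, p\cdot\Pr\big(X\neq 0,\ \rho_p(X)=0\big)\, . \]
Our first lemma is an averaged form of the divisor count in~\cite{Kam}. Averaging over the reductions of a random sum is also central to the work of Breuillard and Varj\'u~\cite{BV}. Throughout this section we assume that $n\ge 8^4$.

\begin{lemma}\label{norm} Let $X$ be tame and let $L>0$. The primes $p\in\cP_n$ with $R_X(p)>L$ have total weight at most $(2\log n)/L$.\end{lemma}

\begin{proof} As $\sigma$ runs through the Galois group, the homomorphisms $\rho_p\circ\sigma$ send $\zeta$ to distinct elements of $\FF_p$. Their kernels are therefore $\varphi(n)$ distinct prime ideals of norm $p$. For non-zero $x\in\ZZ[\zeta]$, the product of the norms of the prime ideals containing $x$ divides the norm of $x$. Hence
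\[ \sum_{p\in\cP_n}\big|\{\sigma:\rho_p(\sigma x)=0\}\big|\,\log p\, \le\, \sum_\sigma\log|\sigma x|\, \le\, \frac12\sum_\sigma\log\big(1+|\sigma x|^2\big)\, . \]
Apply this to $x=X$ on the event $X\ne0$, take expectations and divide by $\varphi(n)$. By Galois invariance and Jensen's inequality,
\[ \sum_{p\in\cP_n}\frac{\log p}{p}\,R_X(p)\, \le\, \frac12\log(1+n^3)\, \le\, 2\log n\, , \]
and the lemma follows.\end{proof}

Given $0\le\ell\le v\le n$, choose a uniformly random $v$-element set $W\ssq\mu_n$, and let $D(v,\ell)$ be the difference of two independent uniformly random elements of $\ell\wedge W$. The Galois group permutes $\mu_n$ and $|D(v,\ell)|\le 2n$, so $D(v,\ell)$ is tame. Write $\log^+x=\max\{0,\log x\}$.

\begin{lemma}\label{cs} Let $p\in\cP_n$, and let $W$ and $D=D(v,\ell)$ be as above. Then
\[ \EE\log\frac{p}{|\ell\wedge\rho_p(W)|}\, \le\, \EE\log^+\frac{p}{|\ell\wedge W|}+\log\big(1+R_D(p)\big)\, . \]
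If $v=n$ then, in addition, $p/|\ell\wedge G_p|\le p/|\ell\wedge\mu_n|+R_D(p)$.\end{lemma}

\begin{proof} By the Cauchy--Schwarz inequality, two independent samples from a distribution on $s$ points coincide with probability at least $1/s$. Thus, for each $W$,
\[ \frac{p}{|\ell\wedge\rho_p(W)|}\, \le\, \frac{p}{|\ell\wedge W|}+p\cdot\Pr\big(D\ne0,\ \rho_p(D)=0\mid W\big)\, . \]
When $v=n$ this is the second assertion. For the first, use $\log(x+y)\le\log^+x+\log(1+y)$ and then Jensen's inequality.\end{proof}

We turn to expansion. Let $Q=z_1+z_2-z_3-z_4$, where the $z_i$ are independent uniformly random elements of $\mu_n$. Given a symmetric integer-valued random variable $\xi$ with $\EE\xi^2\le n^2$, let
\[ S\, =\, \sum_{z\in\mu_n}\xi_z\,z\, , \]
where the $\xi_z$ are independent copies of $\xi$. Both $Q$ and $S$ are tame. The next lemma uses a fourth moment, as is customary for Gauss sums (see~\cite{HBK}), to exploit the fact that each non-trivial Fourier coefficient of $\rho_p(S)$ is repeated $n$ times.

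\begin{lemma}\label{gap} Let $\kappa>0$, and suppose that $\EE\,e(\xi\theta)\ge\exp(-\kappa\|\theta\|^2)$ for all real $\theta$. Let $p\in\cP_n$ satisfy
\[ p\ge n^4\, ,\qquad \Pr(S=0)\le 1/p\qquad\text{and}\qquad R_Q(p),R_S(p)\le n^{3/2}\, . \]
Then $G_p$ is a $\gamma$-expanding subset of $\FF_p$, where $\gamma=(\log n)/(4\kappa n)$.\end{lemma}

\begin{proof} In $\mu_n$ the equation $z_1+z_2=z_3+z_4$ has at most $n^2$ solutions in which both sides vanish. It has at most $2n^2$ other solutions, because two distinct unit circles meet in at most two points. The number of its solutions in $G_p$ is therefore at most $3n^2+n^4R_Q(p)/p\le 4n^2$.

Let $\nu$ be the distribution of $\rho_p(S)$, and for $t\in\FF_p$ put $s(t)=\sum_{g\in G_p}\|tg/p\|^2$. Then
\[ \hat\nu(t)\, :=\, \sum_{x\in\FF_p}\nu(x)e(tx/p)\, =\, \prod_{g\in G_p}\EE\,e(\xi tg/p)\, \ge\, e^{-\kappa s(t)}\, . \]
In particular $\hat\nu$ is positive. By Fourier inversion, for every $x$,
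\[ \nu(x)\, \le\, \nu(0)\, =\, \Pr(S=0)+R_S(p)/p\, \le\, 2n^{3/2}/p\, . \]
Fix $t\ne0$ and let $F(x)=\sum_{g\in G_p}e(tgx/p)$. Since $\hat\nu(tg)=\hat\nu(t)$ for $g\in G_p$, we have $\sum_x\nu(x)F(x)=n\hat\nu(t)$. Also, $p^{-1}\sum_x|F(x)|^4$ is the number of solutions bounded above. Hence
\[ n^4e^{-4\kappa s(t)}\, \le\, \sum_x\nu(x)|F(x)|^4\, \le\, 2n^{3/2}\cdot 4n^2\, . \]
This gives $e^{-4\kappa s(t)}\le 8n^{-1/2}\le n^{-1/4}$, that is, $s(t)\ge(\log n)/(16\kappa)$ for all $t\neq 0$.

Now $1-\cos2\pi\theta\ge8\|\theta\|^2$. Substituting $b=ha$, we find for $t\ne0$ that
\[ \frac1{n^2}\sum_{a,b\in G_p}\Big(1-\cos\frac{2\pi t(a-b)}{p}\Big)\, \ge\, \frac{8}{n^2}\sum_{h\in G_p\setminus\{1\}}s\big(t(1-h)\big)\, \ge\, \gamma\, . \]
Finally, for $A\ssq\FF_p$ and $\hat A(t)=\sum_{x\in A}e(tx/p)$, Parseval's identity yields
\[ |(A+a)\setminus(A+b)|\, =\, \frac1p\sum_{t\ne0}|\hat A(t)|^2\Big(1-\cos\frac{2\pi t(a-b)}{p}\Big) \]
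and $p^{-1}\sum_{t\ne0}|\hat A(t)|^2=|A|(1-|A|/p)$. Averaging over $a,b\in G_p$ completes the proof.\end{proof}

To use Lemma~\ref{gap} for primes almost as large as $N$, we need $\Pr(S=0)$ to be not much larger than $1/N$. A discrete Gaussian achieves this for every $n$, whatever the vanishing sums in $\mu_n$ may be. The two inequalities in the proof are standard for Gaussian measures on lattices (see~\cite{Ban}). For a related comparison between concentration and the number of subset sums, see Jain, Sah and Sawhney~\cite{JSS}.

\begin{lemma}\label{gauss} Let $1\le\lambda\le n$, and let $\Pr(\xi=j)$ be proportional to $e^{-\pi j^2/\lambda}$ for $j\in\ZZ$. Then $\EE\,e(\xi\theta)\ge\exp(-\pi\lambda\|\theta\|^2)$ for all $\theta$, and $\EE\xi^2\le\lambda$. Furthermore, for $0\le k\le n$,
\[ \Pr(S=0)\, \le\, e^{\pi n/\lambda}/|k\wedge\mu_n|\, . \]
\end{lemma}

\begin{proof} By Poisson summation, and by pairing $j$ with $-j$,
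\[ \EE\,e(\xi\theta)\, =\, \frac{\sum_j e^{-\pi\lambda(j+\theta)^2}}{\sum_je^{-\pi\lambda j^2}}\, =\, e^{-\pi\lambda\theta^2}\,\frac{\sum_je^{-\pi\lambda j^2}\cosh(2\pi\lambda j\theta)}{\sum_je^{-\pi\lambda j^2}}\, \ge\, e^{-\pi\lambda\theta^2}\, . \]
By periodicity we may replace $\theta$ by $\|\theta\|$. Comparing second derivatives at $\theta=0$ shows that $\EE\xi^2\le\lambda/(2\pi)$.

Let $\Lambda$ be the lattice of integer vectors $(y_z)_{z\in\mu_n}$ with $\sum_zy_zz=0$. Suppose that $x$ is the sum of a $k$-element set $T\ssq\mu_n$, with indicator vector $1_T$. Pairing $y$ with $-y$ in the same way,
\[ \frac{\Pr(S=x)}{\Pr(S=0)}\, =\, \frac{\sum_{y\in\Lambda}e^{-\pi|y+1_T|^2/\lambda}}{\sum_{y\in\Lambda}e^{-\pi|y|^2/\lambda}}\, \ge\, e^{-\pi k/\lambda}\, . \]
It remains to sum over $x\in k\wedge\mu_n$.\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

We show that if the set of sums of $W$ is far from being translation invariant, then it either shrinks when two elements are deleted from $W$ or grows when two are inserted. An alternative of this kind was used for rainbow paths by Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ}. We follow Lin's version~\cite{Lin} of their argument in measuring growth by an expected logarithm. For $k$-sums the alternative takes the following form.

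\begin{lemma}\label{sandwich} Let $W$ be a finite subset of an abelian group and let $1\le i\le|W|-1$. Let $a,a'\in W$ and $b,b'\notin W$ be four distinct elements, and set
\[ A^-=(i-1)\wedge(W\setminus\{a,a'\})\, ,\quad A=i\wedge W\, ,\quad A^+=(i+1)\wedge(W\cup\{b,b'\})\, . \]
Then $|A^-|\le|A|\le|A^+|$ and
\[ \frac{|(A+a)\setminus(A+b)|}{|A|}\, \le\, 2\log\frac{|A^+|}{|A^-|}\, . \]
\end{lemma}

\begin{proof} We have $A^-+a'\ssq A$ and $A+b\ssq A^+$, which proves the first assertion. The set $A^-+a'+a$ lies both in $A+a$ and in $A^+$. Inside $A^+$ it must meet $A+b$ in at least $|A^-|+|A|-|A^+|$ elements, and so
\[ |(A+a)\setminus(A+b)|\, \le\, |A^+|-|A^-|\, . \]
With $x=|A^+|/|A^-|\ge 1$, the ratio to be bounded is thus at most $\min\{1,x-1\}\le2\log x$.\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}] Let $W_0=W$, and for $0\le j<m$ obtain $W_{j+1}$ from $W_j$ by deleting a uniformly random pair. Then $W_j$ is a uniformly random subset of $G$ of cardinality $v-2j$. Set
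\[ A_j=(\ell-j)\wedge W_j\, ,\qquad u_j=\EE\Big(1-\frac{|A_j|}{q}\Big)\, ,\qquad h_j=\EE\log\frac{q}{|A_j|}\, . \]
The sets $A_j$ are non-empty and $A_j$ contains a translate of $A_{j+1}$. Both sequences $u_j$ and $h_j$ are therefore non-negative and non-decreasing. We must show that $u_0\le16h_m/(\gamma m)$.

Fix $1\le j\le m-1$, so that $1\le\ell-j\le|W_j|-1$ and $|G\setminus W_j|\ge2$. For $a,b\in G$ let
\[ d(a,b)\, =\, \frac{|(A_j+a)\setminus(A_j+b)|}{|A_j|}\, . \]
This function is symmetric and satisfies the triangle inequality. Let $\Delta$ be its average over $W_j\times(G\setminus W_j)$. Passing through a random point on the other side, we see that its averages over $W_j\times W_j$ and over $(G\setminus W_j)\times(G\setminus W_j)$ are at most $2\Delta$. Hence its average over $G\times G$ is at most $2\Delta$. As $G$ is $\gamma$-expanding, it follows that $\gamma u_j\le2\,\EE\Delta$.

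Given $W_j$, choose distinct $a,a'\in W_j$ and, independently, distinct $b,b'\in G\setminus W_j$, uniformly at random. The sets $A^-$ and $A^+$ of Lemma~\ref{sandwich}, applied to $W_j$ with $i=\ell-j$, are distributed as $A_{j+1}$ and $A_{j-1}$ respectively. Thus $\EE\Delta=\EE\,d(a,b)\le2(h_{j+1}-h_{j-1})$, and so
\[ \gamma u_0\, \le\, \gamma u_j\, \le\, 4(h_{j+1}-h_{j-1})\, . \]
Summing over $j$ gives $(m-1)\gamma u_0\le4(h_m+h_{m-1})\le8h_m$. Since $m-1\ge m/2$, the proposition follows.\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

From now on $\alpha$ is fixed, $n$ is large, $\alpha n\le k\le(1-\alpha)n$ and $N=|k\wedge\mu_n|$. Implied constants may depend on $\alpha$. We first note that
\begin{equation}\label{Nlower} N\, \ge\, 2^{\lfloor\alpha\varphi(n)\rfloor}\, .\end{equation}
Indeed, take $t=\lfloor\alpha\varphi(n)\rfloor$ disjoint pairs from the rationally independent elements $1,\zeta,\dots,\zeta^{\varphi(n)-1}$. As $t\le\min\{k,n-k\}$, we can fix $k-t$ elements of $\mu_n$ outside these pairs. Adding one element from each pair produces $2^t$ different $k$-sums.

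For part (i) we apply Proposition~\ref{prop} to the whole subgroup, and for part (ii) to each of two random halves. Accordingly, set
\[ (v_1,\ell_1)=(n,k)\qquad\text{and}\qquad(v_2,\ell_2)=\big(\lfloor(n-1)/2\rfloor,\lfloor k/2\rfloor\big)\, . \]
In both cases $\min\{\ell_r,v_r-\ell_r\}\ge\alpha n/2-1$.

We need random subsets of $\mu_n$ to retain their share of the sums. As in the work of Girard, Griffiths and Hamidoune~\cite{GGH} on $k$-sums in abelian groups, this comes from a first moment argument. We shall also use the double counting bounds (see~\cite{Gri})
\begin{equation}\label{ratio} \frac{|W|-j}{|W|}\, \le\, \frac{|(j+1)\wedge W|}{|j\wedge W|}\, \le\, \frac{|W|}{j+1}\qquad\text{for }0\le j<|W|\, .\end{equation}
The upper bound holds because each $(j+1)$-sum lies in at least $j+1$ of the sets $a+j\wedge W$ with $a\in W$. The lower bound follows from it on taking complements in $W$.

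\begin{lemma}\label{share} There is a constant $C=C(\alpha)>0$ with the following property. Let $r\in\{1,2\}$, let $m$ be an integer with $n^{2/3}\le m\le\alpha n/20$, and let $W$ be a uniformly random subset of $\mu_n$ of cardinality $v_r-2m$. Then, with probability at least $1-1/n$,
\[ |(\ell_r-m)\wedge W|\, \ge\, N^{1/r}e^{-Cm}\, . \]
\end{lemma}

\begin{proof} Write $v=v_r-2m$, $\ell=\ell_r-m$ and $f(W)=\log|\ell\wedge W|$. We have $\min\{\ell,v-\ell\}\ge\alpha n/4+2m+2$. So, by~\eqref{ratio}, for a set of cardinality $v$ or $v-1$, the number of $j$-sums changes by a factor of at most $4/\alpha$ when $j$ moves by one within $[\ell-2m,\ell+2m]$.

If $a\in W$ and $V=W\setminus\{a\}$, then $\ell\wedge W=(\ell\wedge V)\cup(a+(\ell-1)\wedge V)$. Hence
\[ 0\, \le\, f(W)-\log|\ell\wedge V|\, \le\, c_0:=\log(1+4/\alpha)\, , \]
and exchanging one element of $W$ for another changes $f$ by at most $c_0$. Exposing the elements of $W$ one at a time therefore gives a martingale with differences bounded by $c_0$. By Azuma's inequality~\cite[Chapter 7]{AS},
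\begin{equation}\label{azuma} \Pr\big(|f(W)-\EE f|>m\big)\, \le\, 2\exp\Big(-\frac{m^2}{2nc_0^2}\Big)\, \le\, \frac1n\, .\end{equation}
It now suffices to prove that $r\,\EE f\ge\log N-O(m)$.

Choose disjoint $v$-element sets $W_1,\dots,W_r\ssq\mu_n$ uniformly at random. They leave at most $5m$ elements uncovered. For each $x\in k\wedge\mu_n$ fix a $k$-element set $T_x$ with sum $x$, and call $x$ \emph{balanced} if $|T_x\cap W_i|$ is within $2m$ of $\ell$ for every $i$. The hypergeometric variable $|T_x\cap W_i|$ has variance at most $n$, and its mean $kv/n$ is within $m+1$ of $\ell$. By Chebyshev's inequality, $x$ fails to be balanced with probability at most $2n/(m-1)^2\le1/4$. By Markov's inequality, with probability at least $1/2$ there are at least $N/2$ balanced sums. In that event, splitting each $T_x$ into its parts in the sets $W_i$ and its uncovered part, we obtain
\[ \frac N2\, \le\, 2^{5m}\prod_{i=1}^r\ \sum_{|j-\ell|\le2m}|j\wedge W_i|\, \le\, e^{O(m)}\prod_{i=1}^r|\ell\wedge W_i|\, . \]
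By~\eqref{azuma}, some outcome satisfies both this inequality and $f(W_i)\le\EE f+m$ for all $i$. This gives the required bound on $\EE f$.\end{proof}

We can now give a criterion which applies to an individual prime. For $m$ as in Lemma~\ref{share}, write $D_r=D(v_r-2m,\ell_r-m)$.

\begin{lemma}\label{criterion} Let $r,m,C$ be as in Lemma~\ref{share}. Let $p\in\cP_n$ be such that $p\le N^{1/r}e^{-Cm}$, $R_{D_r}(p)\le L$ and $G_p$ is $\gamma$-expanding. Set
\[ u\, =\, \frac{16\,\big(1+\log(1+L)\big)}{\gamma m}\, . \]
\begin{itemize}
\item[(i)] If $r=1$ then $|k\wedge G_p|\ge(1-u)p$.
\item[(ii)] If $r=2$ and $u<1/4$ then $k\wedge G_p=\FF_p$.
\end{itemize}
\end{lemma}

\begin{proof} For the random set $W$ of Lemma~\ref{share}, the quantity $\log^+(p/|(\ell_r-m)\wedge W|)$ vanishes with probability at least $1-1/n$, and never exceeds $\log p\le\log N\le n$. Its expectation is thus at most $1$. By Lemma~\ref{cs} and Proposition~\ref{prop}, a uniformly random $v_r$-element set $V\ssq G_p$ satisfies
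\[ \EE\Big(1-\frac{|\ell_r\wedge V|}{p}\Big)\, \le\, u\, . \]

$(i)$ Here $V=G_p$ and $\ell_1=k$, so there is nothing more to prove.

$(ii)$ Choose disjoint $v_2$-element sets $V_1,V_2\ssq G_p$ uniformly at random. By Markov's inequality, each of the events $|\ell_2\wedge V_i|\le p/2$ has probability at most $2u<1/2$. We may therefore fix $V_1,V_2$ such that neither occurs. For every $x\in\FF_p$ the sets $\ell_2\wedge V_1$ and $x-\ell_2\wedge V_2$ then meet, and so $(2\ell_2)\wedge(V_1\cup V_2)=\FF_p$. If $k$ is even we are done. If $k$ is odd, we add to all these sums a fixed element of $G_p\setminus(V_1\cup V_2)$, which exists since $2v_2<n$.\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}] Set
\[ \lambda=(\log n)^{1/4}\, ,\qquad m=\lfloor n/\lambda\rfloor\, ,\qquad L=(\log n)^2\, ,\qquad K=e^{(C+\pi)n/\lambda}\, , \]
and define $S$ using the discrete Gaussian of Lemma~\ref{gauss}. By~\eqref{Nlower} and the classical estimate $n/\varphi(n)=O(\log\log n)$, we have $K\le N^\eta$ and $N/K\ge e^{\sqrt n}$. Let $\cE$ consist of the primes $p\in\cP_n$ for which
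\begin{itemize}
\item[(a)] $p<n^4$, or
\item[(b)] $N/K<p\le nN$, or
\item[(c)] $R_X(p)>L$ for some $X\in\{Q,\,S,\,D(n,k),\,D_1,\,D_2\}$.
\end{itemize}
The primes in (a) have weight at most $4\log n\sum_{j\le n^3}1/(jn)=O((\log n)^2/n)$. By~\eqref{SW}, those in (b) have weight $O(\log(nK)/\varphi(n))=O((\log\log n)/\lambda)$. By Lemma~\ref{norm}, those in (c) have weight at most $10/\log n$. Altogether $w(\cE)\le\eta$.

Let $p\in\cP_n\setminus\cE$. The upper bound in (i) holds because $k\wedge G_p=\rho_p(k\wedge\mu_n)$. For the remaining assertions we distinguish two cases.\vspace{0.2cm}

\textbf{Case I.} $p>nN$. Part (ii) is vacuous. Lemma~\ref{cs} gives
\[ |k\wedge G_p|\, \ge\, \frac{N}{1+LN/p}\, \ge\, \Big(1-\frac Ln\Big)N\, \ge\, (1-\eta)N\, . \]

\textbf{Case II.} $n^4\le p\le N/K$. By Lemma~\ref{gauss} we have $\Pr(S=0)\le K/N\le1/p$. Lemma~\ref{gap} thus applies with $\kappa=\pi\lambda$, and $G_p$ is $\gamma$-expanding with $\gamma=\lambda^3/(4\pi n)$. Then $\gamma m\ge\lambda^2/(8\pi)$, so the quantity $u$ in Lemma~\ref{criterion} satisfies
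\[ u\, =\, O\Big(\frac{\log\log n}{\sqrt{\log n}}\Big)\, <\, \min\{\eta,1/4\}\, . \]
Since $p\le N/K\le Ne^{-Cm}$, part (i) follows from Lemma~\ref{criterion}$(i)$. If moreover $p\le N^{1/2-\eta}$, then $p\le N^{1/2}/K\le N^{1/2}e^{-Cm}$, and part (ii) follows from Lemma~\ref{criterion}$(ii)$.\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}] If $n$ is prime, every rational linear relation on $\mu_n$ has all its coefficients equal. Distinct $k$-element sets then have distinct sums, and $N=\binom nk$.

If $n$ is a power of two, then $\mu_n$ consists of $n/2$ rationally independent elements and their negatives, so a subset sum corresponds to a vector in $\{-1,0,1\}^{n/2}$. A zero coordinate arises from taking both or neither of two opposite elements. A vector therefore represents a sum of exactly $n/2$ elements if and only if it has an even number of zero coordinates, and $N=(3^{n/2}+1)/2$.

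In both cases $\log N=(\beta+o(1))n$. Let $\delta>0$ be small in terms of $\varepsilon$. By~\eqref{SW}, the primes of $\cP_n$ in each of the intervals $(N^{1-\delta},N]$ and $(N^{1/2-2\delta},N^{1/2-\delta}]$ have weight at least $\delta\beta-o(1)>\eta$. Each interval thus contains a prime of $\cP_n$ outside the set $\cE$ given by Theorem~\ref{main} with $\alpha=1/3$. These two primes satisfy (i) and (ii) respectively.\end{proof}

\section{A dyadic version of Theorem~\ref{main}}\label{sec:dyadic}

By~\eqref{SW}, the primes of $\cP_n$ in an interval $(Y,2Y]$ have weight of order $1/\varphi(n)$, so Theorem~\ref{main} gives no information about any one such interval. For smaller primes, however, the expansion is strong enough to absorb a much larger value of $L$, and every interval can be treated.

\begin{theorem}\label{dyadic} For every $0<\alpha<1/2$ there is $c>0$ such that the following holds. Let $n$ be sufficiently large, with $\varphi(n)\ge\alpha n$. Let $\alpha n\le k\le(1-\alpha)n$ and $e^{\sqrt n}\le Y\le e^{cn}$. Then
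\[ k\wedge G_p=\FF_p \]
for all but a proportion $O(n^{-1/2}\log n)$ of the primes $p\in\cP_n\cap(Y,2Y]$.\end{theorem}

\begin{proof} With $C$ as in Lemma~\ref{share}, set
\[ \delta=\min\Big\{\frac{\alpha}{20},\frac{\alpha^2}{10C}\Big\}\, ,\quad \tau=10^{-5}\delta\, ,\quad c=\frac{\alpha\tau}{2}\, ,\quad m=\lfloor\delta n\rfloor\, ,\quad L=n^{3/2}\, . \]
This time we define $S$ by letting $\xi$ take each of the values $\pm1$ with probability $\tau/2$, and the value $0$ otherwise. Since $1-y\ge e^{-2y}$ for $0\le y\le1/2$,
\[ \EE\,e(\xi\theta)\, =\, 1-2\tau\sin^2\pi\theta\, \ge\, \exp(-40\tau\|\theta\|^2)\, . \]
Once the other coefficients $\xi_z$ are given, at most one choice of the coefficients of $1,\zeta,\dots,\zeta^{\varphi(n)-1}$ makes $S$ vanish. Hence $\Pr(S=0)\le(1-\tau)^{\varphi(n)}\le e^{-2cn}$.

Let $p\in\cP_n\cap(Y,2Y]$, so that $n^4\le p\le e^{2cn}$, and suppose that $R_Q(p)$, $R_S(p)$ and $R_{D_2}(p)$ are all at most $L$. By Lemma~\ref{gap}, $G_p$ is $\gamma$-expanding with $\gamma=(\log n)/(160\tau n)$. By~\eqref{Nlower} we have $\log N\ge3\alpha^2n/5$, whence
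\[ N^{1/2}e^{-Cm}\, \ge\, e^{\alpha^2n/5}\, \ge\, p\, . \]
Moreover, the quantity $u$ in Lemma~\ref{criterion} satisfies
\[ u\, \le\, \frac{32\log n}{\gamma m}\, =\, \frac{5120\,\tau n}{m}\, <\, \frac14\, . \]
Lemma~\ref{criterion}$(ii)$ now gives $k\wedge G_p=\FF_p$.

By Lemma~\ref{norm}, the primes we have excluded have weight at most $6n^{-3/2}\log n$. By~\eqref{SW}, this is a proportion $O(n^{-1/2}\log n)$ of the weight of $\cP_n\cap(Y,2Y]$. The weights of any two primes in this interval differ by a factor of at most $2$, so the theorem follows.\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Corollary~\ref{cor} supplies the input for a construction of Ben-Sasson, Carmon, Hab\"ock, Kopparty and Saraf~\cite{BCHKS}, which we recall. Let $n$ be a large power of two, let $k=n/2$, and take $p\in\cP_n$ with $n\le3.65\log p$ and $k\wedge G_p=\FF_p$. Put $d=(p-1)/n$ and consider the Reed--Solomon code of polynomials of degree at most $(k-2)d$ evaluated on $\FF_p^*$. Every $z\in\FF_p$ is the sum of a $k$-element set $T\ssq G_p$. The polynomial $\prod_{g\in T}(x^d-g)$ has $kd$ roots in $\FF_p^*$, and it differs from $x^{kd}-zx^{(k-1)d}$ by a codeword. Thus \emph{every} point of the line $\{x^{kd}-zx^{(k-1)d}:z\in\FF_p\}$ is within relative distance $1/2$ of the code. Its direction $x^{(k-1)d}$, on the other hand, agrees with any codeword in at most $(k-1)d$ places, and so is at relative distance at least $1/2+1/(3.65\log p)$. Our method does not ensure that $p-1$ is divisible by a power of two as large as $p^{\delta}$, as one would like for the codes used in practice.\vspace{0.2cm}

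Theorem~\ref{main} locates the threshold for covering almost all residues at $p=N^{1+o(1)}$. For covering all of them it leaves a gap between $N^{1/2}$ and $N$, which comes from splitting the subgroup into two halves.

\begin{problem} Does Theorem~\ref{main}$(ii)$ remain true for $p\le N^{1-\varepsilon}$, for each fixed $\varepsilon>0$?\end{problem}

Finally, we do not know whether there need be any exceptional primes once $n$ is a large multiple of $\log p$.

\begin{problem} Is there a constant $c>0$ such that $\lfloor n/2\rfloor\wedge G_p=\FF_p$ for every $n$ and every $p\in\cP_n$ with $p\le e^{c\varphi(n)}$?\end{problem}

\end{document}
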